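\documentclass[11pt, reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bP}{\mathbf{P}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title[Calabi--Yau manifolds without infinite distance limits]{Calabi--Yau manifolds with many moduli and no infinite distance limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

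\begin{abstract}
For every $n \geq 3$ we construct a simply connected Calabi--Yau $n$-fold with $2^{n-3}$ moduli whose polarized moduli spaces have compact Weil--Petersson completion. Hence no number of moduli is large enough to force a degeneration at infinite distance. We also construct a Calabi--Yau threefold with three moduli and the same property.
\end{abstract}

\maketitle

\section{Introduction}

The moduli space of a polarized Calabi--Yau manifold carries the Weil--Petersson metric, which divides degenerations into two kinds. By work of Wang, Tosatti, and Takayama \cite{wang, tosatti, takayama}, a degeneration lies at finite distance exactly when, after base change, it can be filled in by a Calabi--Yau variety with canonical singularities. The remaining ones, at infinite distance, include Tyurin degenerations and the large complex structure limits of mirror symmetry.

It is a basic problem to decide when degenerations of the second kind exist. On the strength of mirror symmetry, Ooguri and Vafa \cite[\S3.1]{OV} expected that the complex moduli space of a Calabi--Yau threefold always has a point at infinite distance. For threefolds with a single modulus this is now known to fail. Families without a large complex structure limit were found in \cite{rohde, GvG, orphans}, and there is an example with $h^{2,1} = 1$ all of whose boundary points are at finite distance; see \cite[\S2.4.1]{monnee}. We know of no example in the literature with more than one modulus. This leaves the question of whether the expectation becomes true once there are enough moduli.

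Our aim is to answer this question negatively. For a Calabi--Yau manifold $X$ with an ample line bundle $H$, let $\cM(X,H)$ be the connected component containing $(X,H)$ of the moduli space of polarized manifolds \cite{viehweg}. It is an orbifold of dimension $h^{n-1,1}(X)$, where $n = \dim X$. We say that $X$ has \emph{no infinite distance limits} if both of the following hold:
\begin{enumerate}
\item For every Calabi--Yau manifold $X'$ deformation equivalent to $X$ and every ample $H$ on $X'$, the Weil--Petersson completion of $\cM(X',H)$ is compact.
\item Every projective degeneration over a disk whose smooth fibers are deformation equivalent to $X$ lies at finite distance.
\end{enumerate}

\begin{theorem}
\label{theorem-many}
For every $n \geq 3$ there is a Calabi--Yau $n$-fold $X$ with $h^{n-1,1}(X) = 2^{n-3}$ which has no infinite distance limits.
\end{theorem}

These manifolds are elliptic fibrations over a product of projective lines. For an elliptic fibration, the norm of the holomorphic volume form is bounded by an integral over the base of a negative power of the discriminant. We prescribe so many singular fibers that the rest of the discriminant has too small a degree to make this integral diverge, for any nonzero value of the parameters. The main work is to resolve the resulting varieties crepantly, and to show that no deformation can remove the prescribed fibers.

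For $n = 3$, Theorem~\ref{theorem-many} gives only one modulus. Replacing the base by a finite quotient of the Fermat cubic surface, we can do better.

\begin{theorem}
\label{theorem-three}
There is a Calabi--Yau threefold $X$ with $h^{2,1}(X) = 3$ which has no infinite distance limits.
\end{theorem}

Here $X$ is a crepant resolution of the quotient of a smooth Weierstrass model by a group of order $108$, and its deformations are computed equivariantly by the McKay correspondence.

\begin{remark}
Let us spell out the limits of these results. The existence of a non-rigid example is not new; what is new is the number of moduli. That number is unbounded only as the dimension grows, and we do not know its largest value for threefolds. We also do not claim that the degenerations have finite monodromy, a stronger condition which we have not been able to achieve for a non-rigid projective threefold. Finally, the physical conjectures of \cite{OV} concern a larger moduli space, which includes the K\"ahler parameters, and are not contradicted.
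\end{remark}

\subsection*{Related work}
Completions of Calabi--Yau moduli spaces by varieties with canonical singularities were constructed by Zhang \cite{zhang}. The condition we impose on discriminants is modeled on Shokurov's notion of an exceptional pair \cite{shokurov}. Resolving double covers by blowing up the branch locus is a standard technique, used in higher dimensions by Cynk and Hulek \cite{cynk-hulek}. The persistence of elliptic fibrations under deformation was studied in general by Koll\'ar \cite{kollar-elliptic}.

\subsection*{Organization of the paper}
In \S\ref{section-criterion} we give a criterion for an elliptic Calabi--Yau manifold to have no infinite distance limits. We apply it to prove Theorem~\ref{theorem-many} in \S\ref{section-products} and Theorem~\ref{theorem-three} in \S\ref{section-fermat}.

\subsection*{Conventions}
All varieties are complex. A \emph{Calabi--Yau manifold} is a smooth projective simply connected variety $X$ of dimension $n \geq 3$ with $\omega_X \cong \cO_X$ and $h^p(\cO_X) = 0$ for $0 < p < n$. Its deformations are unobstructed \cite{tian, todorov}, and its line bundles extend to all small deformations. We write $\bD$ for a disk, and abbreviate simple normal crossings to snc.

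%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A criterion for compactness}
\label{section-criterion}

In this section we reduce both theorems to statements about Weierstrass equations. We begin with some Hodge theory.

\subsection{The Weil--Petersson metric}
Let $\cX \to T$ be a smooth projective family of Calabi--Yau $n$-folds, and let $\Omega$ be a local frame of the Hodge line bundle $F^n$. Put $\|\Omega\|^2 = h(\Omega, \Omega)$, where $h(\xi, \eta) = i^{n^2} \int \xi \wedge \bar{\eta}$ is the flat Hermitian form on the middle cohomology. The Weil--Petersson form is $-i \partial \bar{\partial} \log \|\Omega\|^2$. It is semipositive, and its kernel is that of the Kodaira--Spencer map \cite{tian}.

Suppose that $T = (\bD^*)^r \times \bD^{d-r}$ and that the monodromies are unipotent, with logarithms $N_1, \dots, N_r$. Write $\lambda_j = (\log z_j)/2\pi i$. By the nilpotent orbit theorem \cite[Theorem 4.12]{schmid}, after shrinking $T$ there is a frame of $F^n$ of the form
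\begin{equation}
\label{frame}
\Omega_0(z) = \exp\bigl(\textstyle\sum \lambda_j N_j\bigr) \psi(z),
\end{equation}
where $\psi$ is holomorphic on $\bD^d$, and $h$ is positive on $\exp(\sum \lambda_j N_j)\psi(0)$ when all $\operatorname{Im} \lambda_j$ are large.

When $T = \bD^*$, we call the largest $m$ with $N^m \psi(0) \neq 0$ the \emph{index} of the degeneration. It is unchanged by finite base change, so it is defined even if the monodromy is not unipotent. By \cite{schmid} and \cite[\S1]{wang}, we have
\begin{equation}
\label{norm}
\|\Omega_0(z)\|^2 \asymp (-\log |z|)^m,
\end{equation}
and the origin is at finite distance if and only if $m = 0$.

\begin{lemma}
\label{lemma-curves}
Let $\cX \to T$ be a smooth projective family of Calabi--Yau manifolds over a smooth quasi-projective variety, and let $\overline{T}$ be an snc compactification. Assume there is a dense open $T^\circ \subset T$ such that every smooth algebraic curve mapping to $T^\circ$ has index $0$ at all of its punctures. Then:
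\begin{enumerate}
\item $T$ is totally bounded for the Weil--Petersson pseudometric.
\item Every holomorphic map $\bD \to \overline{T}$ sending $\bD^*$ into $T$ has index $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\overline{T}$ is compact, we may work near a boundary point, and after extracting roots of the coordinates we are in the situation of \eqref{frame}. A general point of each boundary divisor lies on a transverse algebraic curve meeting $T^\circ$. Hence $N_j \psi$ vanishes along $z_j = 0$. In particular $N_j \psi(0) = 0$ for all $j$. This gives (2), as the monodromy logarithm of a disk through the origin is a linear combination of the $N_j$. It also gives $h(\psi(0), \psi(0)) > 0$.

The $N_j$ commute, so $N_1^{k_1} \cdots N_r^{k_r}\psi$ is divisible by the product of the $z_j$ with $k_j > 0$. Expand the exponential in \eqref{frame}, keeping the arguments of the $z_j$ bounded. We find that $\Omega_0(z) \to \psi(0)$ as $z \to 0$, and that in any fixed norm
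\begin{equation*}
|\partial \Omega_0 / \partial z_j| \leq C \bigl|\log |z_j|\bigr|^n \quad (j \leq r), \qquad |\partial \Omega_0/\partial z_j| \leq C \quad (j > r).
\end{equation*}
The squared length of a tangent vector $\xi$ is
\begin{equation*}
\frac{|h(\partial_\xi \Omega_0, \Omega_0)|^2}{h(\Omega_0, \Omega_0)^2} - \frac{h(\partial_\xi \Omega_0, \partial_\xi \Omega_0)}{h(\Omega_0, \Omega_0)},
\end{equation*}
which near the origin is at most a constant times $|\partial_\xi \Omega_0|^2$. So the length element is bounded by a multiple of $\sum_{j \leq r} |\log|z_j||^n |dz_j| + \sum_{j > r} |dz_j|$. A small punctured polydisk is totally bounded for the latter, which proves (1).
\end{proof}

\subsection{Weierstrass models}
Let $B$ be a smooth projective variety of dimension $n-1$ with a faithful action of a finite group $G$, possibly trivial. Give $L = \omega_B^{-1}$ its natural linearization, and fix subspaces
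\begin{equation*}
V = V' \oplus V'', \qquad V' \subset H^0(B, L^4)^G, \quad V'' \subset H^0(B, L^6)^G.
\end{equation*}
Let $\bC^*$ act on $V$ with weights $4$ and $6$. An element $v = (f,g) \in V$ defines a Weierstrass model
\begin{equation*}
W_v = \{ y^2 = x^3 + fx + g \} \to B, \qquad x \in L^2, \ y \in L^3,
\end{equation*}
with discriminant $\Delta_v = 4f^3 + 27g^2$. If $u_1, \dots, u_{n-1}$ are local coordinates on $B$, used also to trivialize $L$, then the expressions $y^{-1} dx \wedge du_1 \wedge \dots \wedge du_{n-1}$ glue to a $G$-invariant rational $n$-form $\Omega_v$ on $W_v$. Put $\vol(v) = \int_{W_v} |\Omega_v|^2 \in (0, \infty]$, so that $\vol(t \cdot v) = |t|^{-2} \vol(v)$.

\begin{definition}
The space $V$ is \emph{exceptional} if for every nonzero $v \in V$ we have $\Delta_v \neq 0$ and the pair $(B, \frac{1}{12} \divi \Delta_v)$ is klt.
\end{definition}

\begin{lemma}
\label{lemma-volume}
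If $V$ is exceptional, then $\vol$ and $1/\vol$ are locally bounded on $V \setminus \{0\}$.
\end{lemma}

\begin{proof}
For $(f,g) \in \bC^2$, let $I(f,g) \in (0,\infty]$ be the integral of $|dx/y|^2$ over the corresponding cubic curve. Locally on $B$, the function $\vol$ is the integral of $I(f(u), g(u))$. By Fatou's lemma it is lower semicontinuous, which bounds $1/\vol$.

For a smooth cubic with period $\tau$, the quantity $I(f,g)^6 |4f^3 + 27g^2|$ is a constant multiple of $(\operatorname{Im} \tau)^6 |\eta(\tau)|^{24}$. This is bounded, since $\eta^{24}$ is a cusp form. Thus
\begin{equation*}
\vol(v) \leq C \int_B |\Delta_v|^{-1/6}.
\end{equation*}
The klt condition says that the right side is finite, and then it is continuous in $v$ by the theorem of Demailly and Koll\'ar \cite[Theorem 0.2]{DK}.
\end{proof}

\begin{proposition}
\label{proposition-criterion}
Let $V$ be exceptional. Let $X$ be a Calabi--Yau manifold such that, over a dense open subset of a neighborhood of the origin in its Kuranishi space, each fiber is birational to $W_v/G$ for some nonzero $v \in V$. Then $X$ has no infinite distance limits, and $h^{n-1,1}(X) \leq \dim V - 1$.
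\end{proposition}

\begin{proof}
Fix an ample $H$ on $X$. Embed the members of $\cM(X,H)$ by a large fixed multiple of their polarizations, and let $T$ be the corresponding open subset of the Hilbert scheme, with universal family $\cX \to T$. Then $T$ is smooth and connected, and it surjects onto $\cM(X,H)$.

By taking graphs, the birational maps $\cX_t \dashrightarrow W_v/G$ are parameterized by countably many varieties. By hypothesis and Baire's theorem, one of them, say $Z$, dominates $T$. We shrink $Z$ so that $Z \to T$ is smooth, and write $v \colon Z \to V \setminus \{0\}$ for the other projection. The forms $\Omega_v$ define a rational relative $n$-form $\Omega$ on $\cX_Z$. On a general fiber it is square integrable, hence holomorphic. After shrinking $Z$ again, $\Omega$ is a frame of $F^n$ with
\begin{equation}
\label{omega-vol}
\|\Omega\|^2 = \vol(v)/|G|.
\end{equation}
Along a fiber of $Z \to (V \setminus \{0\})/\bC^*$ the logarithm of this function is pluriharmonic, so the Kodaira--Spencer map vanishes there. This gives $h^{n-1,1}(X) \leq \dim V - 1$.

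Let $T^\circ$ be the image of $Z$. An algebraic curve mapping to $T^\circ$ lifts to $Z$, after passing to a finite cover and removing finitely many points. Let $z$ be a coordinate at a puncture. After a further base change, the monodromy is unipotent and there is an integer $k$ such that $z^k \cdot v(z)$ converges to a nonzero element of $V$. By \eqref{omega-vol} and Lemma~\ref{lemma-volume}, the norm of $z^{-k}\Omega$ is bounded above and below by positive constants. Write $z^{-k}\Omega = \gamma \, \Omega_0$, with $\gamma$ holomorphic on $\bD^*$. Then \eqref{norm} gives $|\gamma|^2 \asymp (-\log|z|)^{-m}$. Thus $\gamma$ extends holomorphically over the origin, which is compatible with this estimate only if $m = 0$.

Lemma~\ref{lemma-curves} now shows that $\cM(X,H)$ is totally bounded, so its completion is compact. A projective degeneration of members of $\cM(X,H)$ gives a holomorphic map $\bD \to \overline{T}$, if the multiple of the polarization is chosen large enough. By the same lemma it lies at finite distance.

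Finally, $T^\circ$ is dense and Zariski open in $T$, so every member of $\cM(X,H)$ satisfies the hypothesis on $X$. That hypothesis is therefore locally constant in smooth families of Calabi--Yau manifolds, and the argument applies to every $X'$ deformation equivalent to $X$, with any polarization.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Fibrations over products of lines}
\label{section-products}

This section contains the proof of Theorem~\ref{theorem-many}. Throughout, $n \geq 3$ and $G$ is trivial.

\subsection{Construction}
Let $B = (\bP^1)^{n-1}$, with coordinates $(s_j : t_j)$ on the $j$-th factor, and set
\begin{equation*}
a = \prod_{j=1}^{n-1} (s_j - t_j), \qquad b = \prod_{j=1}^{n-1} s_j \prod_{j=3}^{n-1} t_j, \qquad c = t_1 t_2.
\end{equation*}
We call the $3(n-1)$ components of $\{abc = 0\}$ the \emph{special divisors}. Let $M = \cO_B(0,0,1,\dots,1)$, and let $V$ be the space of pairs
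\begin{equation}
\label{family}
f = \alpha \, a^2 b^3 c^3, \qquad g = a^3 b^4 c^5 \ell, \qquad \alpha \in \bC, \quad \ell \in H^0(B, M).
\end{equation}
The forms $f$ and $g$ have degrees $8$ and $12$ on each factor, as required, and $\dim V = 2^{n-3} + 1$. The discriminant is
\begin{equation*}
\Delta_v = a^6 b^8 c^9 R, \qquad R = 4\alpha^3 b + 27 c \ell^2.
\end{equation*}
For general $v$, the fibers over general points of the components of $a$, $b$, and $c$ have Kodaira types $\mathrm{I}_0^*$, $\mathrm{IV}^*$, and $\mathrm{III}^*$, respectively \cite{tate}.

\begin{lemma}
\label{lemma-product-exceptional}
The space $V$ is exceptional.
\end{lemma}

\begin{proof}
On the first factor, $b$ and $c$ are independent linear forms, while $\ell$ has degree $0$. So $R \neq 0$ when $v \neq 0$. The form $R$ has degree $1$ on the first two factors, and degree $2$ on the others.

Choose affine coordinates $\tau_j$ on the factors, centered at a given point. Up to a unit, $\Delta_v$ is the product of $R$ with a monomial in the $\tau_j$. The exponents of this monomial are at most $9$ for $j \leq 2$ and at most $8$ for $j \geq 3$. So the product is a polynomial of degree at most $10$ in each $\tau_j$. Rescaling the coordinates with general weights degenerates it to one of its monomials. By semicontinuity, its log canonical threshold is at least $\frac{1}{10} > \frac{1}{12}$.
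\end{proof}

To resolve $W_v$, we present it as a double cover. Let $P \to B$ be the $\bP^1$-bundle with homogeneous fiber coordinates $(x:z)$, where $x/z$ takes values in $M$. Put $e = \alpha x + \ell z$, and consider the double cover of $P$ given by
\begin{equation}
\label{double}
y^2 = abc \, z \, (c x^3 + b z^2 e).
\end{equation}
Setting $z = 1$ and multiplying both $x$ and $y$ by $abc^2$ identifies it birationally with $W_v$. If $\zeta$ is the class of $\{z=0\}$, then $-K_P = 2\zeta + (2,2,3,\dots,3)$, and the right side of \eqref{double} has class $4\zeta + (4,4,6,\dots,6) = -2K_P$.

\begin{proposition}
\label{proposition-resolution}
For general $v \in V$, there is a smooth projective variety $X_v$ with trivial canonical bundle and a morphism $\pi \colon X_v \to B$, birational to $W_v \to B$, such that:
\begin{enumerate}
\item $X_v$ is a double cover of a smooth rational variety, over $B$.
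\item The closure $\sigma \subset X_v$ of the zero section is smooth, and so is every irreducible component of the preimage of a special divisor.
\end{enumerate}
\end{proposition}

\begin{proof}
By Bertini's theorem, the divisor $D = \{abcxze = 0\} \subset P$ is snc. The branch divisor of \eqref{double} consists of some components of $D$, together with a fiber $\Theta$ of the rational function
\begin{equation*}
\varphi = \frac{c x^3}{b z^2 e}.
\end{equation*}
Since we may multiply $(\alpha, \ell)$ by a scalar, $\Theta$ is a general fiber. Label each component of $D$ by $(m, \epsilon)$, where $m$ is the order of $\varphi$ along it, and $\epsilon$ is $1$ or $0$ according as it does or does not lie in the branch divisor:
\begin{equation*}
\begin{array}{c|cccccc}
\text{component of} & a & b & c & x & z & e \\ \hline
(m,\epsilon) & (0,1) & (-1,1) & (1,1) & (3,0) & (-2,1) & (-1,0)
\end{array}
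\end{equation*}
Call a component positive or negative according to the sign of $m$.

Suppose we blow up a smooth center of codimension $2$ along which the branch divisor has multiplicity $2$ or $3$, and subtract twice the exceptional divisor from its pullback. The result is again reduced and of class $-2K$, and it defines a birational double cover. We apply this to the intersection of a positive component $(m, \epsilon)$ with a negative component $(m', 1)$, where $\min(m, -m') = 1$. Then $\Theta$ has multiplicity $1$ along the center, so the branch divisor has multiplicity $2 + \epsilon$. The exceptional divisor has label $(m + m', \epsilon)$. We keep the names $D$ and $\Theta$ for their total and strict transforms.

The only positive components meeting $\{z=0\}$ are the two components of $c$. Blow up these two intersections in turn. Afterwards, $\{z=0\}$ meets no positive component, and every negative component other than $\{z=0\}$ and $\{e=0\}$ has label $(-1,1)$.

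Let $D'$ be one of these remaining components. Blow up its intersection with a positive component, and repeat. No new negative components appear. Each step leaves $D'$ unchanged up to isomorphism, and decreases the restriction to $D'$ of the divisor of zeros of $\varphi$. So after finitely many steps $D'$ meets no positive component. Later steps preserve this, as new positive components lie over old ones. Treating each $D'$ in turn, we arrange that $\{e = 0\}$ is the only negative component which meets a positive one.

Let $D^-$ be the union of the components of $D$ other than $\{e = 0\}$. We claim that $\Theta + D^-$ is now snc. At a point of indeterminacy of $\varphi$, the divisor $\Theta$ has an equation
\begin{equation*}
e + (\text{unit}) \cdot (\text{nonconstant monomial in the positive components}) = 0,
\end{equation*}
whose left side can replace $e$ as a local coordinate. Elsewhere $\varphi$ is a morphism, and the claim follows from generic smoothness.

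In particular the branch divisor is snc. Blow up the pairwise intersections of its components, one after another, until they are disjoint. These centers have multiplicity $2$. We obtain a smooth divisor of class $-2K$ on a smooth rational variety, and we let $X_v$ be the associated double cover. Each component of the total transform of $D^-$ either lies in the branch divisor or is transverse to it, which gives (2).
\end{proof}

Let $\pi_j \colon X_v \to \bP^1$ be the composition of $\pi$ with the $j$-th projection. By a \emph{line} in $B$ we mean a fiber of the projection that forgets one factor. The variety $X_v$, a general fiber of $\pi_j$, and the preimage of a general line all have trivial canonical bundle and are double covers of smooth rational varieties. For each of them, therefore, $h^p(\cO) = 0$ when $p$ lies strictly between $0$ and the dimension. In particular, the preimage of a general line is an elliptic K3 surface.

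\subsection{Topology}

\begin{lemma}
\label{lemma-pi1}
The variety $X_v$ is simply connected, and hence is a Calabi--Yau manifold.
\end{lemma}

\begin{proof}
Over a dense open $B^\circ \subset B$, the morphism $\pi$ is smooth with a section. The fundamental group of $\pi^{-1}(B^\circ)$ surjects onto that of $X_v$, and it is generated by the fundamental groups of a fiber and of the section. A general fiber lies in a K3 surface in $X_v$, and the section lies in the smooth projective rational variety $\sigma$. Both of these are simply connected.
\end{proof}

\subsection{Deformations}
We now show that the form \eqref{family} of the equation is stable under deformation. If $E$ is an effective divisor on a Calabi--Yau $n$-fold $X$, then Serre duality gives
\begin{equation}
\label{persist}
H^1(X, \cO_X(E)) \cong H^{n-1}(X, \cO_X(-E))^\vee \cong H^{n-2}(E, \cO_E)^\vee.
\end{equation}
So if $h^{n-2}(\cO_E) = 0$, all sections of $\cO_X(E)$ extend to small deformations of $X$. The next lemma is the reason for having two factors with a fiber of type $\mathrm{III}^*$.

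\begin{lemma}
\label{lemma-divisors}
Let $E \subset X_v$ be a prime divisor which dominates a special divisor $B'$. Then $h^{n-2}(\cO_E) = 0$.
\end{lemma}

\begin{proof}
The divisor $E$ is smooth, and the general fiber of $E \to B'$ is a disjoint union of rational components of a Kodaira fiber. Thus $h^{n-2}(\cO_E)$ is the geometric genus of a resolution of the finite cover $\Sigma \to B'$ appearing in the Stein factorization. By Tate's algorithm \cite{tate}, either $\Sigma = B'$, or it is given birationally by one of the following equations, restricted to $B'$:
\begin{align*}
c x^3 + b(\alpha x + \ell) &= 0 && \text{if $B'$ is a component of $a$}, \\
y^2 &= ac\ell && \text{if $B'$ is a component of $b$}.
\end{align*}
For at least one $j \in \{1,2\}$, the $j$-th factor of $B$ is also a factor of $B'$. The first equation is linear in $(s_j : t_j)$, so it defines a rational variety. In the second, the right side is $(s_j - t_j)t_j$ times a function of the other coordinates, so it defines a conic bundle. In every case the geometric genus is $0$.
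\end{proof}

\begin{proposition}
\label{proposition-complete}
For general $v \in V$, every sufficiently small deformation of $X_v$ is birational to $W_{v'}$ for some nonzero $v' \in V$.
\end{proposition}

\begin{proof}
Let $X'$ be a small deformation. Applying \eqref{persist} to general fibers of the $\pi_j$, we see that these morphisms deform to $\pi'_j \colon X' \to \bP^1$. Together they give a genus one fibration $\pi' \colon X' \to B$. As $\sigma$ is smooth and rational, it deforms to a rational section of $\pi'$. By Lemma~\ref{lemma-divisors}, every prime divisor $E$ dominating a special divisor deforms to a smooth divisor $E' \subset X'$.

Fix $j$, and let $S \subset X_v$ be the K3 surface over a general line in the $j$-th direction. It meets each $E$ transversally. Its fibers over the three special points are unions of the curves $E \cap S$, and the components of these curves are smooth and rational. The same line, moved slightly if necessary to be general for $\pi'$, gives a K3 surface $S' \subset X'$. The curves $E' \cap S'$ form the same configurations and have degree $0$ over the line. Hence $S'$ has three fibers of the same Kodaira types as those of $S$.

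If $E$ is contracted by $\pi_j$, then $\pi_j'^*\cO(1)$ is numerically trivial on $E'$, so $E'$ is contracted by $\pi'_j$. The positions of the three fibers are therefore independent of the line. After applying an automorphism of each factor of $B$, we may assume that $\pi'$ has the same Kodaira types as $\pi$ along all the special divisors.

Let $(L', f', g')$ be the minimal Weierstrass data of $\pi'$ over $B$. Since the preimage of a general line is a K3 surface, $L'$ has degree $2$ on each factor, so $L' \cong \omega_B^{-1}$. Along fibers of types $\mathrm{I}_0^*$, $\mathrm{IV}^*$, and $\mathrm{III}^*$, the vanishing orders of $(f', g')$ are at least $(2,3)$, $(3,4)$, and $(3,5)$. Thus $(f',g')$ has the form \eqref{family}.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem-many}}
Let $X = X_v$ for general $v$. By Lemmas~\ref{lemma-product-exceptional} and \ref{lemma-pi1} and Proposition~\ref{proposition-complete}, the hypotheses of Proposition~\ref{proposition-criterion} hold. So $X$ has no infinite distance limits, and $h^{n-1,1}(X) \leq 2^{n-3}$.

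For the reverse inequality, note that the blowups in Proposition~\ref{proposition-resolution} can be performed in a family over a neighborhood of $v$ in $V$. It suffices to show that a curve germ in $V$ along which this family is trivial lies in a $\bC^*$-orbit.

Along such a germ, the line bundles $\pi_j^*\cO(1)$ and $\cO(\sigma)$ are constant, because $H^1(\cO_X) = 0$. Their spaces of sections have dimensions $2$ and $1$. So $\sigma$ is constant, and $\pi_j$ changes only by a continuous family of automorphisms of $\bP^1$. These automorphisms keep the three special points within the finite set of points whose preimage in $B$ lies in the discriminant, so they are trivial. Thus the elliptic fibration and its section are constant, and $(f,g)$ changes only by the action of $\bC^*$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A quotient of a fibration over the Fermat cubic}
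\label{section-fermat}

In this section we prove Theorem~\ref{theorem-three}. We first study an equivariant Weierstrass model, and then pass to a crepant resolution of its quotient.

\subsection{Construction}
Let $B = \{z_1^3 + z_2^3 + z_3^3 + z_4^3 = 0\} \subset \bP^3$, so that $L \cong \cO_B(1)$. Let $A = \mu_3^4/\mu_3$ act diagonally, let $\Pi \subset \mathfrak{S}_4$ be the normal subgroup of order $4$, and put
\begin{equation*}
G = A \rtimes \Pi, \qquad V = H^0(B, L^4)^G \oplus H^0(B, L^6)^G.
\end{equation*}
The quotient $B/A$ is the plane $\{\sum u_i = 0\}$, where $u_i = z_i^3$. The forms
\begin{equation*}
w_1 = u_1 + u_2, \qquad w_2 = u_1 + u_3, \qquad w_3 = u_1 + u_4
\end{equation*}
are coordinates on this plane, and $\Pi$ acts on them by its three nontrivial characters.

By the residue description of $\omega_B$, the invariant sections of $L^m$ are the forms of degree $m$ on which $\mu_3^4 \rtimes \Pi$ acts by $\det^m$. Hence $V$ has dimension $4$, and consists of the pairs
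\begin{equation*}
f = \alpha z_1 z_2 z_3 z_4, \qquad g = \beta_1 w_1^2 + \beta_2 w_2^2 + \beta_3 w_3^2.
\end{equation*}

\begin{lemma}
\label{lemma-fermat-exceptional}
The space $V$ is exceptional, and $W_v$ is smooth for general $v$.
\end{lemma}

\begin{proof}
The forms $w_i^2$ have no common zero. So $\divi g$ is smooth for general $g$, and then $W_{(0,g)}$ is smooth. Smoothness is an open condition on $v$.

The discriminant is the pullback of the $\Pi$-invariant quartic $\delta = 4\alpha^3 u_1u_2u_3u_4 + 27g^2$ on $B/A$. This is nonzero if $v \neq 0$, since $u_1u_2u_3u_4$ is not a square. The cover $B \to B/A$ has ramification index $3$ along the snc divisor $\Gamma = \{u_1u_2u_3u_4 = 0\}$. So we must show that $(\bP^2, \frac{2}{3}\Gamma + \frac{1}{12} \divi \delta)$ is klt.

As $\Pi$ permutes the four lines transitively, $\divi \delta$ either equals $\Gamma$ or contains none of them. In the first case the boundary is $\frac{3}{4}\Gamma$, and we are done. In the second it is $\frac{2}{3}\Gamma + \frac{1}{3}\Xi$, where $\Xi = \frac{1}{4}\divi \delta$ has degree $1$, and its coefficients are less than $1$. Since $\Xi$ has multiplicity at most $1$ everywhere, each exceptional divisor has log discrepancy at least $1$ for $(\bP^2, \Xi)$ \cite[Theorem 4.5]{KM}. Its log discrepancy for $(\bP^2, \Gamma)$ is nonnegative. Its log discrepancy for our pair is therefore at least $\frac{1}{3}$.
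\end{proof}

Fix a general $v$, and write $Y = W_v$ and $\pi \colon Y \to B$. The form $\Omega_v$ is a $G$-invariant trivialization of $\omega_Y$. By \cite[Theorem 1.2]{BKR}, the $G$-Hilbert scheme $X_v$ of $Y$ is a projective crepant resolution of $Y/G$.

\begin{lemma}
\label{lemma-fermat-pi1}
The threefold $X_v$ is a Calabi--Yau manifold.
\end{lemma}

\begin{proof}
As in Lemma~\ref{lemma-pi1}, the group $\pi_1(Y)$ is generated by the fundamental group of a smooth fiber. We may take this fiber in a neighborhood which retracts onto a cuspidal fiber, over a common zero of $f$ and $g$. So $Y$ is simply connected. Every element of $G$ has a fixed point on the rational surface $B$, hence on the zero section. Thus $Y/G$ is simply connected by \cite{armstrong}, and so is $X_v$ by \cite[Theorem 7.8]{kollar-shafarevich}. It follows that $h^1(\cO_{X_v}) = 0$, and Serre duality gives $h^2(\cO_{X_v}) = 0$.
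\end{proof}

\subsection{Deformations}
The Hodge numbers of a crepant resolution equal the orbifold Hodge numbers \cite{yasuda}. In our case this reads
\begin{equation}
\label{mckay}
h^{2,1}(X_v) = \dim H^1(Y, T_Y)^G + \sum_{[\gamma] \neq 1} \dim H^{1,0}(Y^\gamma)^{C(\gamma)},
\end{equation}
where the sum is over the nontrivial conjugacy classes of $G$, and $C(\gamma)$ is the centralizer. We compute the two terms in turn.

\begin{lemma}
\label{lemma-invariant}
The Kodaira--Spencer map $V \to H^1(Y, T_Y)^G$ is surjective, and its kernel is the tangent line to the $\bC^*$-orbit of $v$.
\end{lemma}

\begin{proof}
We have $H^0(T_B) = 0$. The space $H^1(T_B)$ is the cubic part of the Jacobian ring, which is spanned by the monomials $z_iz_jz_k$ with distinct indices. It has no $A$-invariants. Since $R^1\pi_*\cO_Y \cong \omega_B$ and $H^0(T_B \otimes \omega_B) = H^0(\Omega^1_B) = 0$, the Leray spectral sequence gives
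\begin{equation*}
H^0(\pi^*T_B) = 0, \qquad H^1(\pi^*T_B)^G = 0.
\end{equation*}

Let $\cY$ be a $G$-equivariant deformation of $Y$ over $\bC[\varepsilon]$. By these vanishings, $\pi$ extends uniquely to $\cY \to B[\varepsilon]$. The zero section also extends uniquely, because its normal bundle $\omega_B$ has $h^0 = h^1 = 0$. Both extensions are equivariant by uniqueness.

So $\cY$ is a flat family of pointed integral curves of genus one over $B[\varepsilon]$, and it has a Weierstrass form \cite{deligne}. Its line bundle is the constant deformation of $L$, as $H^1(\cO_B) = 0$, and the linearization is constant because $G$ is finite. Hence $\cY = W_{v + \varepsilon v'}$ for some $v' \in V$.

A trivialization of $\cY$ must respect the fibration and the section, again by uniqueness. It is therefore given by the action of an element of $1 + \varepsilon \bC$.
\end{proof}

\begin{lemma}
\label{lemma-twisted}
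For every $\gamma \neq 1$ in $G$, we have $H^{1,0}(Y^\gamma)^{C(\gamma)} = 0$.
\end{lemma}

\begin{proof}
We show that each curve fixed pointwise by $\gamma$ has rational quotient by a subgroup of $C(\gamma)$ preserving it. An element fixing $q \in B$ acts on the fiber $Y_q$ by $(x,y) \mapsto (\lambda^2 x, \lambda^3 y)$, where $\lambda$ is its determinant on $T_qB$. So a fixed curve is either a fiber with $\lambda = 1$, or lies over a fixed curve in $B$. In the first case, it is enough to find an element of $C(\gamma)$ which fixes $q$ with determinant different from $1$.

\smallskip
\emph{Case 1: $\gamma \in A$.} Let $r_i \in A$ multiply $z_i$ by a primitive cube root of unity $\rho$. The stabilizer in $A$ of a point $q$ is generated by the $r_i$ with $z_i(q) = 0$. These are reflections commuting with $\gamma$, which settles the case of fibers.

If $\gamma$ fixes a curve in $B$, then $\gamma = r_i^{\pm 1}$ and the curve is $\{z_i = 0\}$. The fixed curves above it are the zero section and $\{x = 0, \, y^2 = g\}$. Now $L^3$ is equivariantly the pullback of $\cO(1)$ from $B/A$. The quotients by $A$ are therefore the line $\{u_i = 0\}$ and its double cover branched at the two zeros of $g$. Both are rational.

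\smallskip
\emph{Case 2: $\gamma \notin A$.} Then $\gamma^3$ is an involution, and by Sylow's theorem it is conjugate to an element of $\Pi$. By symmetry we may assume $\gamma^3 = \tau = (12)(34)$. The fixed locus of $\tau$ in $B$ consists of the line $\Lambda = \{(s:-s:t:-t)\}$ and the three points $(1:1:-\rho^k:-\rho^k)$. The group $A$ acts freely at these three points and at the general point of $\Lambda$. As $\gamma^2 \in A$, we see that $\gamma = \tau$ whenever $\gamma$ fixes a curve in $Y$. The centralizer of $\tau$ contains $r_3r_4$ and $\tau' = (13)(24)$.

The three isolated points are permuted transitively by $r_3r_4$, and $(1:1:-1:-1)$ lies on the fixed line of $\tau'$. This settles the fibers.

Over $\Lambda$, the fixed curves are the zero section, which is rational, and the curve
\begin{equation*}
x^3 + \alpha s^2t^2 x + \beta_2 (s^3 + t^3)^2 + \beta_3 (s^3 - t^3)^2 = 0.
\end{equation*}
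The elements $r_3r_4$ and $\tau'$ generate a group $\mathfrak{S}_3$, and $w = (s/t)^3 + (t/s)^3$ is a coordinate on $\Lambda/\mathfrak{S}_3$. The section $st$ of $L^2|_\Lambda$ is invariant, so the function $\xi = x/st$ is invariant. The quotient curve is thus birational to
\begin{equation*}
\xi^3 + \alpha \xi + (\beta_2 + \beta_3) w + 2(\beta_2 - \beta_3) = 0.
\end{equation*}
This equation is linear in $w$, so the curve is rational.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem-three}}
Let $X = X_v$ for general $v$. It is a Calabi--Yau threefold by Lemma~\ref{lemma-fermat-pi1}. By \eqref{mckay} and Lemmas~\ref{lemma-invariant} and \ref{lemma-twisted}, we have $h^{2,1}(X) = 3$.

Over a dense open subset of $V$, the relative $G$-Hilbert scheme is a smooth projective family with fibers $X_v$. Its variation of Hodge structure on $H^3$ contains $H^3(W_v)^G$, so by Lemma~\ref{lemma-invariant} its period map has rank $3$. Its Kodaira--Spencer map is therefore surjective, and every small deformation of $X$ is a resolution of some $W_{v'}/G$. Since $V$ is exceptional by Lemma~\ref{lemma-fermat-exceptional}, Proposition~\ref{proposition-criterion} shows that $X$ has no infinite distance limits. \qed

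%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
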